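# An elementary proof of the limiting spectral law for block-structured random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aljadeff, Renfrew and Stern determined the almost sure limit of the eigenvalue distribution of a non-Hermitian random matrix with block-constant variances. Their proof rests on the least singular value theorem of Tao and Vu. We give a short, self-contained proof that covers all entry laws in the original theorem, including discrete ones. The new step is to consider several nearby shifts at once. Approximate eigenvectors for distinct shifts are linearly independent, and a random row is very unlikely to satisfy many independent linear constraints. This replaces Littlewood–Offord theory by a page of linear algebra.

## 1. Introduction

### The theorem

Fix numbers $g_{cd}>0$ and $\alpha_c>0$ for $1\le c,d\le D$, with $\sum_c\alpha_c=1$. Partition $\{1,\dots,N\}$ into sets $I_c$ with $|I_c|=\alpha_cN+O(1)$. Let $X=X_N$ have entries
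$$X_{jk}=g_{cd}\,\xi_{jk}/\sqrt N\qquad(j\in I_c,\ k\in I_d).$$
The real or complex variables $\xi_{jk}$ are independent and satisfy
$$\mathbb E\xi_{jk}=0,\qquad \mathbb E|\xi_{jk}|^2=1,\qquad \mathbb E|\xi_{jk}|^4\le K$$
for a fixed $K$. They need not be identically distributed, and matrices of different sizes may be coupled arbitrarily. Let $\mu_N=\frac1N\sum_j\delta_{\lambda_j}$ be the empirical measure of the eigenvalues of $X$.

As in [ARS], put $G_{cd}=\alpha_cg_{cd}^2$ and $\widehat G_{cd}=\alpha_cg_{dc}^2$. Let $\rho$ be the spectral radius of $G$, and write $A=G^{\mathsf T}$, $B=\widehat G^{\mathsf T}$. Products, quotients and functions of vectors in $\mathbb C^D$ are taken coordinatewise, and $\langle x\rangle=\sum_c\alpha_cx_c$.

**Theorem 1** ([ARS, Theorem 2.1]). *For $z\in\mathbb C$ and $\eta=it$ with $t>0$, the system*
$$a=\frac{Aa+\eta}{|z|^2-(Aa+\eta)(B\hat a+\eta)},\qquad 
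\hat a=\frac{B\hat a+\eta}{|z|^2-(Aa+\eta)(B\hat a+\eta)}\tag{1}$$
*has a unique solution for which $a/i$ and $\hat a/i$ are positive. Put $b=-za/(Aa)$.*

*Almost surely, $\mu_N$ converges weakly to a deterministic probability measure $\mu$. This measure has a radially symmetric density $f$, and its support is the disk $|z|\le\sqrt\rho$. For every $|z|<\sqrt\rho$,*
$$f(z)=-\frac1\pi\lim_{t\downarrow0}\sum_{c=1}^D\alpha_c\,\partial_zb_c(z,it).\tag{2}$$

The boundary circle is a null set, so (2) determines the density. We have corrected two misprints in the original statement.

* The minus sign in $b$ appears in [ARS, §3.1] but is missing from the theorem. Without it the density is negative when $D=1$.
* The weight $\alpha$ belongs to the summed index, so $G$ and $\widehat G$ act through their transposes. This is what the computation of the quadratic forms in [ARS, §4] gives, and it agrees with [CHNR] and [AEK].

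### Previous proofs

The main difficulty is to show that the small singular values of $X-z$ do not affect $\frac1N\log|\det(X-z)|$.

The proof in [ARS] applies the least singular value theorem of Tao and Vu [TV] inductively over the blocks. That theorem depends on inverse Littlewood–Offord theory. The proof also uses the operator-valued existence and uniqueness theorem of [HRS], the Bai–Yin norm bound, and a stability estimate giving a polynomial rate for the resolvent.

Other work relevant to the theorem is as follows.

* Jain [J] gave a simpler proof of a least singular value bound sufficient for the almost sure circular law. It uses a counting theorem from inverse Littlewood–Offord theory.
* The more elementary bound in the appendix of [BC] has a failure probability that is not summable in $N$. It yields convergence in probability.
* Cook, Hachem, Najim and Renfrew [CHNR] treat much more general variance profiles. They assume $4+\varepsilon$ moments, use Cook's least singular value theorem, and obtain convergence in probability.
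* Alt, Erdős and Krüger [AEK] prove a local law, and show that the density is smooth and positive inside the disk. Their entries have densities and moments of all orders.
* Han and Song [HS] avoid least singular value estimates by comparing $|\det(X-z)|^2$ with its mean. They allow very sparse profiles, but their Dini condition excludes every entry law with an atom, such as random signs.

### What is new

Proposition 2 bounds the area of the pseudospectrum, assuming only that the entries are independent and not nearly constant. To my knowledge its proof is new. It gives a quasi-polynomial bound on the least singular value for almost every $z$. This is weaker than the bound of [TV], but it suffices for almost sure convergence. The proof uses no nets, no classification of vectors, and no small-ball estimate for sums.

The remaining steps also become simpler. We count small singular values directly from the approximate resolvent equation, so no stability estimate or rate of convergence to the limit is needed. One maximum principle gives uniqueness and regularity for (1), and one identity locates the edge of the support.

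The framework is Girko's Hermitization [G], and the computations in Sections 3 and 5 are of a standard kind (compare [ARS, BC, CHNR, AEK]). We include them so that the proof relies only on textbook facts.

## 2. The pseudospectrum has small area

We write $\|\cdot\|$ for Euclidean and operator norms, and $\sigma_{\min}$ for the least singular value.

**Proposition 2.** *Fix $\theta<1$. Let $X$ be any $N\times N$ matrix with independent entries such that*
$$\mathbb P(|X_{jk}-\zeta|\le 1/N)\le\theta\qquad\text{for all }j,k\text{ and all }\zeta\in\mathbb C.\tag{3}$$
*Let $\Omega(X)=\{z:\sigma_{\min}(X-z)\le e^{-10\log^3N}\}$. Then for $N\ge N_0(\theta)$,*
$$\mathbb E\big[\mathbf 1_{\{\|X\|\le N\}}\operatorname{area}\Omega(X)\big]\le N^{-2}.$$

*Proof.* Put $n=\lceil\log^2N\rceil$, $\delta=N^{-6}$ and $\varepsilon=N^{-9n}$. Define
$$\Omega_j=\{z\notin\operatorname{spec}X:\ \|(X-z)^{-1}e_j\|\ge1/\varepsilon\},$$
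$$\Omega_j'=\{z:\ z+l\delta\in\Omega_j\text{ for }l=0,\dots,n-1\}.$$
The norm of an $N\times N$ matrix is at most $\sqrt N$ times its largest column norm. Hence the sets $\Omega_j$ cover $\Omega(X)$, apart from the eigenvalues. When $\|X\|\le N$, they lie in the disk $|z|\le2N$.

**Step 1: reduction to $n$ simultaneous shifts.** Away from the eigenvalues, $z\in\Omega_j$ means
$$|\det(X-z)|^2-\varepsilon^2\|\operatorname{adj}(X-z)e_j\|^2\le0.$$
On a horizontal line, the left side is a monic real polynomial of degree $2N$ in $\operatorname{Re}z$. So, up to finitely many points, $\Omega_j$ meets the line in at most $2N$ intervals. Passing to $\Omega_j'$ removes length at most $n\delta$ from each. Integrating over $|\operatorname{Im}z|\le 2N$ gives, when $\|X\|\le N$,
$$\operatorname{area}\Omega_j\le\operatorname{area}\Omega_j'+8N^2n\delta .$$
We will prove that, for every $z$ and $j$,
$$\mathbb P\big(\|X\|\le N,\ z\in\Omega_j'\big)\le\theta^n.\tag{4}$$
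By Fubini's theorem, the expectation in the proposition is then at most $N(4\pi N^2\theta^n+8N^2n\delta)$. This is at most $N^{-2}$ for large $N$.

**Step 2: each shift constrains row $j$.** Write $z_l=z+l\delta$. Fix all rows of $X$ except the $j$th. Let $S$ be the set of values $x$ of that row for which the event in (4) holds. We may assume that $S$ is nonempty.

For $x\in S$ the matrix $X-z_l$ is invertible, so its $N-1$ fixed rows have a one-dimensional kernel. Choose a unit vector $\psi_l$ in that kernel. It does not depend on $x$. For every $x\in S$,
$$(X-z_l)\psi_l=\beta_l e_j,\qquad\text{where }\beta_l=x\psi_l-z_l\psi_l(j).$$
Since $1=|\beta_l|\,\|(X-z_l)^{-1}e_j\|$, we have $|\beta_l|\le\varepsilon$. Thus, for $x,x'\in S$,
$$\|(X-z_l)\psi_l\|\le\varepsilon,\qquad |(x-x')\psi_l|\le2\varepsilon.\tag{5}$$

**Step 3: the constraints are linearly independent.** Let $\Psi$ be the $N\times n$ matrix with columns $\psi_l$. We claim that
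$$\|\gamma\|_\infty\le2N^{8n}\|\Psi\gamma\|\qquad(\gamma\in\mathbb C^n).\tag{6}$$
Normalize so that $\gamma_k=\|\gamma\|_\infty=1$ for some $k$, and put $p(\zeta)=\prod_{l\ne k}(\zeta-z_l)$. Take the matrix $X$ given by any one $x\in S$.

Each factor $X-z_l$ has norm at most $3N\le N^2$, so $\|p(X)\|\le N^{2n}$. Replacing $X$ by $z_l$ in one factor at a time and using (5) gives
$$\|p(X)\psi_l-p(z_l)\psi_l\|\le nN^{2n}\varepsilon.$$
Now $p(z_l)=0$ for $l\ne k$, while $|p(z_k)|\ge\delta^n$. Therefore
$$N^{2n}\|\Psi\gamma\|\ge\|p(X)\Psi\gamma\|\ge\delta^n-n^2N^{2n}\varepsilon\ge\tfrac12N^{-6n},$$
which proves (6).

**Step 4: the constraints nearly determine $n$ entries.** Choose a set $J$ of $n$ rows of $\Psi$ that maximizes $|\det\Psi_J|$. This determinant is nonzero by (6). By Cramer's rule, every entry of $\Psi\Psi_J^{-1}$ has modulus at most $1$. Applying (6) to the columns of $\Psi_J^{-1}$ shows that its entries have modulus at most $2N^{8n+1/2}$.

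Suppose that $x,x'\in S$ agree outside $J$. Then $(x-x')_J=\big((x-x')\Psi\big)\Psi_J^{-1}$, so (5) gives
$$\|x-x'\|_\infty\le4nN^{8n+1/2}\varepsilon\le1/N.$$
The set $J$ depends only on the fixed rows. Now fix also the entries of row $j$ outside $J$. For the row to belong to $S$, each of its $n$ remaining entries must lie in a fixed disk of radius $1/N$. By (3) and independence, this has probability at most $\theta^n$. This proves (4). ∎

Step 4 is a quantitative form of Odlyzko's observation [O] that a subspace of codimension $n$ contains at most a fraction $2^{-n}$ of all sign vectors. Step 3 adapts the usual proof that eigenvectors with distinct eigenvalues are independent. A quantitative version for exact eigenvectors appears in [SSZ, §2].

## 3. The resolvent

We return to the block model. Fix $z$, and put $s=|z|^2$ and $\kappa=\min g_{cd}^2$. Constants may depend on $z$ and the model, but not on $N$ or $t$.

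Let $Y=X-z$ have singular values $\sigma_1,\dots,\sigma_N$. For $t>0$ set
$$H=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},\qquad R=(H-it)^{-1}.$$
Then $\|R\|\le1/t$, and the diagonal blocks of $R$ are $it(YY^*+t^2)^{-1}$ and $it(Y^*Y+t^2)^{-1}$. Define positive vectors $h^N,\hat h^N$ by
$$h^N_c=\frac1{i\alpha_cN}\sum_{j\in I_c}R_{jj},\qquad 
\hat h^N_c=\frac1{i\alpha_cN}\sum_{j\in I_c}R_{N+j,N+j}.$$
They satisfy
$$\langle h^N\rangle=\langle\hat h^N\rangle=m_N(t):=\frac1N\sum_j\frac t{\sigma_j^2+t^2}\le\frac1t.$$

A Hermitian perturbation of $H$ of rank $r$ changes $R$ by a matrix of rank at most $r$ and norm at most $2/t$. It therefore changes any sum of diagonal entries of $R$ by at most $2r/t$. We call this the *rank bound*.

The bounded differences inequality says that if a real function $\Phi$ of $N$ independent variables changes by at most $c$ when one variable changes, then $\mathbb P(|\Phi-\mathbb E\Phi|\ge\lambda)\le2e^{-2\lambda^2/(Nc^2)}$. Apply it to the rows of $X$, using the rank bound with $r=2$. If $\Phi$ is $m_N(t)$ or any coordinate of $h^N$ or $\hat h^N$, we get
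$$\|\Phi-\mathbb E\Phi\|_{L^4}\le\frac C{t\sqrt N}.\tag{7}$$

**Lemma 3.** *Put $u^N=t+A\,\mathbb Eh^N$ and $v^N=t+B\,\mathbb E\hat h^N$. Up to errors $O(N^{-1/2}(1+t^{-3}))$,*
$$\mathbb Eh^N=\frac{u^N}{s+u^Nv^N},\qquad \mathbb E\hat h^N=\frac{v^N}{s+u^Nv^N}.\tag{8}$$
*Moreover,*
$$\mathbb Em_N(t)\le C\qquad\text{for all }t\ge\tau:=N^{-1/6}.\tag{9}$$

*Proof.* Fix $j\in I_c$. Let $x$ and $y$ be the $j$th row and column of $X$, with $X_{jj}$ replaced by $0$. Set rows and columns $j$ and $N+j$ of $H$ to zero, and let $Q$ be the resolvent of the resulting matrix at $it$. Write $Q^{11},Q^{12},Q^{21},Q^{22}$ for its $N\times N$ blocks. Then $x,y,Q$ are independent.

By Schur's complement formula, the $2\times2$ submatrix of $R$ on the indices $j,N+j$ is
$$R_{[j]}=-\begin{pmatrix}it+xQ^{22}x^*&z-X_{jj}+xQ^{21}y\\ \bar z-\overline{X_{jj}}+y^*Q^{12}x^*&it+y^*Q^{11}y\end{pmatrix}^{-1}.$$
Condition on $Q$. Expanding the squares and using the fourth moment bound shows that each of the four forms has variance at most $CN^{-2}\|Q\|_{\rm HS}^2\le C/(Nt^2)$. The off-diagonal forms have mean zero. By the rank bound with $r=4$,
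$$\mathbb E[xQ^{22}x^*\mid Q]=\frac1N\sum_dg_{cd}^2\sum_{k\in I_d\setminus\{j\}}Q^{22}_{kk}=i(B\hat h^N)_c+O\Big(\frac1{Nt}\Big).$$
Likewise $\mathbb E[y^*Q^{11}y\mid Q]=i(Ah^N)_c+O(1/(Nt))$. Together with (7) and $\mathbb E|X_{jj}|\le CN^{-1/2}$, this gives
$$R_{[j]}=-(M+Z)^{-1},\qquad M=\begin{pmatrix}iv_c^N&z\\\bar z&iu_c^N\end{pmatrix},\qquad \mathbb E\|Z\|\le\frac{C(1+1/t)}{\sqrt N}.$$
Since $\operatorname{Im}M\ge t$, we have $\|M^{-1}\|\le1/t$. Also $\|R_{[j]}\|\le1/t$, so $\|R_{[j]}+M^{-1}\|\le\|Z\|/t^2$. The diagonal entries of $-M^{-1}$ are $iu_c^N/(s+u_c^Nv_c^N)$ and $iv_c^N/(s+u_c^Nv_c^N)$. Taking expectations and summing over $j\in I_c$ proves (8).

For $t\ge\tau$ the errors in (8) are bounded. Also $u^N/(s+u^Nv^N)\le1/v^N$ and $v^N\ge\kappa\,\mathbb Em_N$. Hence $\mathbb Em_N\le1/(\kappa\,\mathbb Em_N)+C$, which implies (9). ∎

## 4. The limiting equations

For $s,t\ge0$, consider nonnegative vectors $h,\hat h$ satisfying
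$$(s+uv)h=u,\qquad(s+uv)\hat h=v,\qquad\langle h\rangle=\langle\hat h\rangle=:m,\tag{10}$$
where $u=t+Ah$ and $v=t+B\hat h$.

The definitions of $A$ and $B$ give $\langle y\,Ax\rangle=\langle x\,By\rangle$ for all $x,y$. When $t>0$, the last equation in (10) therefore follows from the first two, by averaging $hv=\hat hu$. So for $t>0$, system (10) is exactly (1), with $a=ih$ and $\hat a=i\hat h$.

Every solution is strictly positive, except for the zero solution at $t=0$. A positive solution has $h\le1/v\le1/(\kappa m)$, so $m\le\kappa^{-1/2}$. Thus the solutions are uniformly bounded. For $t>0$ a solution exists: by (8), any limit point of the bounded sequence $(\mathbb Eh^N,\mathbb E\hat h^N)$ is one.

**Lemma 4.** *For each $s,t\ge0$, system (10) has at most one positive solution. The solution for $t>0$ extends continuously to the quadrant $s,t\ge0$. At $t=0$ the extension is positive for $s<\rho$ and zero for $s\ge\rho$. Near every point where it is positive, it is the restriction of a real-analytic function of $(s,t)$.*

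*Proof.* **A maximum principle.** Call a $2D\times2D$ matrix *averaging* if its entries are nonnegative, its row sums are at most $1$, and its two off-diagonal $D\times D$ blocks are strictly positive.

A real vector $\zeta$ fixed by an averaging matrix is constant. Indeed, after a change of sign, some coordinate equals $\|\zeta\|_\infty$. The equation for that coordinate forces every coordinate in the opposite half to equal $\|\zeta\|_\infty$. Repeating this argument covers the other half.

**Uniqueness.** In the variable $\omega=(\log h,-\log\hat h)\in\mathbb R^{2D}$, the first two equations of (10) read
$$\omega=\Theta(\omega):=\big(-\log(s/u+v),\ \log(s/v+u)\big).$$
Put $P_{cd}=A_{cd}h_d/u_c$, $\widehat P_{cd}=B_{cd}\hat h_d/v_c$ and $q=\operatorname{diag}\big(uv/(s+uv)\big)$. Differentiation gives
$$\Theta'(\omega)=\begin{pmatrix}(1-q)P&q\widehat P\\qP&(1-q)\widehat P\end{pmatrix}.$$
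The matrices $P,\widehat P$ are positive with row sums at most $1$, and $0<q_{cc}\le1$. So $\Theta'(\omega)$ is averaging for every $\omega$.

The difference of two fixed points of $\Theta$ is fixed by the mean of $\Theta'$ along the segment joining them. This mean is averaging, so the difference is constant. Two positive solutions are thus related by $(h,\hat h)\mapsto(\lambda h,\hat h/\lambda)$ for some $\lambda>0$. The last equation of (10) forces $\lambda=1$.

**Continuity and the edge.** Let $\ell>0$ be a left Perron–Frobenius eigenvector of $A$, whose eigenvalue is $\rho$. Pairing the first equation of (10) with $\ell$ gives
$$\sum_c\ell_ch_c\,(s-\rho+u_cv_c)=t\sum_c\ell_c.\tag{11}$$
Let $(s',t')\to(s,t)$ with $t'>0$. The corresponding solutions are bounded, and each limit point solves (10) at $(s,t)$. It suffices to show that only one limit point is possible.

* If $t>0$, it is the unique positive solution.
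* If $t=0$ and $s<\rho$, then (11) at $(s',t')$ gives $\max_cu_cv_c>\rho-s'$. The limit point is therefore nonzero, so it is the unique positive solution.
* If $t=0$ and $s\ge\rho$, then (11) excludes a positive solution. The limit point is zero.

**Analyticity.** At a positive solution, the map $\omega\mapsto(\omega-\Theta(\omega),\langle h\rangle-\langle\hat h\rangle)$ has injective differential. Indeed, a kernel vector has the form $(\lambda,\dots,\lambda)$ by the maximum principle, and the last component sends it to $2m\lambda$.

Choose $2D$ of the $2D+1$ components with invertible Jacobian, and apply the analytic implicit function theorem to them. By continuity, our solution agrees locally with the resulting analytic function. ∎

From now on $h,\hat h,u,v,m$ denote these continuous functions of $(s,t)$. Uniqueness and (8) give
$$\mathbb Em_N(t)\to m(s,t)\qquad(t>0).\tag{12}$$

We have $s+uv>0$ throughout the quadrant. Hence
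$$w=\frac1{s+uv},\qquad \Lambda(s,t)=\langle\log(s+uv)\rangle-\langle\hat h\,Ah\rangle$$
are continuous there. For $t>0$, use $wu=h$, $wv=\hat h$, $du=dt+A\,dh$ and $dv=dt+B\,d\hat h$ to compute
$$\begin{aligned}d\Lambda&=\langle w\rangle\,ds+\langle\hat h\,du+h\,dv\rangle-\langle\hat h\,A\,dh+h\,B\,d\hat h\rangle\\&=\langle w\rangle\,ds+2m\,dt.\end{aligned}$$
Integrating and passing to $t=0$ by continuity gives
$$\Lambda(s,T)-\Lambda(s,0)=2\int_0^Tm(s,t)\,dt,\qquad\partial_s\Lambda(s,0)=\langle w(s,0)\rangle.\tag{13}$$
Finally, $h,\hat h\le1/t$ shows that
$$\Lambda(s,T)-2\log T\to0\qquad(T\to\infty).\tag{14}$$

## 5. Proof of Theorem 1

Existence and uniqueness for (1) were proved in Section 4.

### The least singular value

The variable $\|X\|_{\rm HS}^2/N$ has bounded mean and variance $O(N^{-2})$. By Chebyshev's inequality and Borel–Cantelli, almost surely
$$\|X\|_{\rm HS}^2\le CN\quad\text{for all large }N.\tag{15}$$
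In particular, $\|X\|\le N$ for all large $N$.

For each $\zeta\in\mathbb C$ we have $\mathbb E|\xi_{jk}-\zeta|^2=1+|\zeta|^2$ and $\mathbb E|\xi_{jk}-\zeta|^4\le8K(1+|\zeta|^2)^2$. The Paley–Zygmund inequality gives $\mathbb P(|\xi_{jk}-\zeta|>1/2)\ge1/(15K)$. So (3) holds for large $N$, with $\theta=1-1/(15K)$.

By Proposition 2, almost surely $\sum_N\operatorname{area}\Omega(X_N)<\infty$. In that case almost every $z$ lies in only finitely many of these sets. By Fubini's theorem, for almost every $z$ we have, almost surely,
$$\sigma_{\min}(X_N-z)>e^{-10\log^3N}\quad\text{for all large }N.\tag{16}$$

### The logarithmic determinant

Fix such a $z$, and put
$$L_N(z,t)=\frac1N\sum_j\log(\sigma_j^2+t^2).$$
Then $\partial_tL_N=2m_N$ and $L_N(z,0)=\frac2N\sum_j\log|z-\lambda_j|$. Fix an integer $T\ge1$, and recall that $\tau=N^{-1/6}$. The following three statements hold almost surely.

*From $0$ to $\tau$.* By (7), $\mathbb P(|m_N(\tau)-\mathbb Em_N(\tau)|>1)\le CN^{-4/3}$. So $m_N(\tau)$ stays bounded, by (9) and Borel–Cantelli. The inequality $\log(1+x)\le x$ is equivalent to
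$$\log(1+x)\le\big(1+\log(1+x)\big)\frac x{1+x}.$$
Taking $x=\tau^2/\sigma_j^2$ and using (16), we obtain
$$0\le L_N(z,\tau)-L_N(z,0)\le C(\log N)^3\,\tau\,m_N(\tau)\to0.$$

*From $\tau$ to $T$.* By (7) and Minkowski's inequality, $\int_\tau^T(m_N-\mathbb Em_N)\,dt$ has $L^4$ norm at most $CN^{-1/2}\log(T/\tau)$. Its fourth moments are summable, so it tends to zero. By (9), (12), bounded convergence and (13),
$$L_N(z,T)-L_N(z,\tau)\to\Lambda(s,T)-\Lambda(s,0).$$

*At $T$.* By (15), for large $N$,
$$0\le L_N(z,T)-2\log T\le\frac{\|X-z\|_{\rm HS}^2}{NT^2}\le\frac C{T^2}.$$

Combine these statements, let $T\to\infty$, and use (14). With Fubini's theorem again, we conclude that almost surely
$$L_N(z,0)\to\Lambda(|z|^2,0)\quad\text{for almost every }z.\tag{17}$$

### Convergence of the measures

Schur's inequality $\sum_j|\lambda_j|^2\le\|X\|_{\rm HS}^2$ and (15) show that, almost surely, the measures $\mu_N$ have bounded second moments. In particular they are tight. Moreover,
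$$\int_{|z|\le r}\log^2|z-\lambda|\,d^2z\le C_r(1+|\lambda|^2),$$
so by Jensen's inequality $L_N(\cdot,0)$ is bounded in $L^2$ on every disk. By uniform integrability, (17) also holds in $L^1_{\rm loc}$.

As distributions, $\mu_N=\frac1\pi\partial_z\partial_{\bar z}L_N(\cdot,0)$. It follows that $\mu_N$ converges weakly, almost surely, to a probability measure $\mu$. By (13),
$$\mu=\frac1\pi\partial_z\partial_{\bar z}\Lambda(|z|^2,0)=\frac1\pi\partial_z\big(z\,\langle w(|z|^2,0)\rangle\big).\tag{18}$$

### Density and support

Put $F(s)=s\langle w(s,0)\rangle$. By Lemma 4, $F$ is continuous on $[0,\rho]$ and real-analytic on $[0,\rho)$. Clearly $F(0)=0$. Since $u=v=0$ at $(\rho,0)$, we also have $F(\rho)=1$.

By (18), on the open disk $|z|<\sqrt\rho$ the measure $\mu$ has the radial, real-analytic density
$$f(z)=\frac1\pi F'(|z|^2).$$
The mass of this disk is $F(\rho)-F(0)=1$, so $\mu$ has no mass on its boundary or outside it. A nonzero real-analytic function on a disk cannot vanish on a nonempty open subset. Hence the support of $\mu$ is the whole closed disk.

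Finally, $b=-zh/(Ah)$. For $|z|<\sqrt\rho$, Lemma 4 shows that $h/(Ah)$ extends analytically to a neighborhood of $(|z|^2,0)$. At $t=0$ it equals $h/u=w$. The limit $t\downarrow0$ therefore commutes with $\partial_z$, and (18) gives (2). The same argument applies to $b=-za/(Aa+\eta)=-zw$, the form used in [ARS, §3.1]. ∎
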